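\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\rd}{\operatorname{in}}
\newcommand{\wt}{\operatorname{out}}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Plain}{\mathsf{Plain}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\Mid}{\mathsf{Mid}}
\newcommand{\Halve}{\mathsf{Halve}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Fin}{\mathsf{End}}

\begin{document}

\title{On the orientation of symmetric rational relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a symmetric and irreflexive rational relation cannot always be
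split into two asymmetric rational relations. This answers a question left
open by Konstantinidis, Mastnak and \v{S}ebej in 2019. A first counterexample
is $4$-valued. A second one is not even a finite union of asymmetric rational
relations. It follows that the existence of a splitting, into two or into
finitely many parts, is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric and irreflexive relation on words is an undirected graph without
loops. When the relation is rational we call it, for short, a \emph{rational
graph}. A relation $P$ is \emph{asymmetric} if $P\cap P^{-1}=\emptyset$, and an
\emph{orientation} of a graph $R$ is an asymmetric relation $P$ such that
$R=P\cup P^{-1}$. This paper deals with the following question: does every
rational graph have a rational orientation?

The question comes from the theory of codes. Prefix codes, bifix codes and
many kinds of error-detecting languages are the independent sets of rational
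graphs. Konstantinidis and Mastnak~\cite{KM} gave a method for embedding an
independent set into a maximal one, and it takes as input a transducer which
orients the graph. This led Konstantinidis, Mastnak and \v{S}ebej~\cite{KMS}
to pose the \emph{Rational Asymmetric Partition Problem}: which rational graphs
can be partitioned into two asymmetric rational relations? The two parts of
such a partition are necessarily an orientation and its inverse.

They constructed a partition for the graphs realised by \emph{zero-avoiding}
transducers, in which the difference between the lengths of the input and of
the output never returns to zero once it has exceeded a fixed bound. This
covers the left and the right synchronous relations; see also~\cite{KMS2}.
Their orientation follows the radix ordering of words. They also showed, for
some fixed orderings, that the orientation induced on a rational graph need not
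be rational. These examples do not exclude other orientations, and the general
case was left open. We know of no later progress on it.

The answer is negative, already for graphs of bounded degree.

\begin{theorem}\label{t.four}
There is a $4$-valued rational graph which has no rational orientation.
\end{theorem}

This graph is a union of four asymmetric rational functions, so one may hope to
save the statement by allowing more than two parts. Our main result rules this
out.

\begin{theorem}\label{t.finite}
There is a rational graph which is not a finite union of asymmetric rational
relations.
\end{theorem}

As a consequence, the graphs asked for in~\cite{KMS} have no effective
characterisation.

\begin{theorem}\label{t.undec}
Given a transducer which realises a rational graph, it is undecidable whether
this graph has a rational orientation. It is also undecidable whether it is a
finite union of asymmetric rational relations.
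\end{theorem}

The three statements hold over a two-letter alphabet. We do not know whether
the graph of Theorem~\ref{t.finite} can be chosen of bounded degree.

The difficulty is that the transducers for the parts may align input and output
quite differently from the transducer which defines the graph.
Section~\ref{s.lag} removes this freedom for the graphs we consider. We encode
edges by words over an alphabet of pairs, and we show that two edges lie in a
common part when their encodings have the same image in a suitable finite
monoid and can be pumped (Proposition~\ref{p.common}). The tools are classical.
The pumping argument is the one used to synchronise relations of bounded length
difference~\cite{Eil,FS}. Outputs are compared by the Lead or Delay action
of~\cite{BCPS}, restricted to a bounded lag as in~\cite{SdS}.

It remains to find edges which no finite monoid tells apart. In
Section~\ref{s.four} we exhibit two edges with two encodings each; one encoding
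forces them to be oriented alike, and the other forces the opposite. For
Theorem~\ref{t.finite}, the two directions of a \emph{single} edge must have
indistinguishable encodings, although the graph has no loop. This is achieved
in Section~\ref{s.finite}. A loop would be a run of a machine with a queue, and
a potential forbids such runs. The two directions of an edge form a run with
two queues which feed each other, and there the potential can grow.

\section{Preliminaries}

We follow~\cite{Eil,Sak} for automata and rational relations. The empty word is
denoted by $\eps$. A \emph{transducer} over $A$ is a finite automaton whose
transitions are labelled by pairs $(x,\eps)$ or $(\eps,x)$, with $x\in A$. A
computation with label $(u,v)$ \emph{reads} $u$ and \emph{writes} $v$. A
relation is \emph{rational} if it is the set of labels of the successful
computations of a transducer. It is \emph{$k$-valued} if every word has at most
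$k$ images. The product of two relations is always their concatenation in the
monoid $A^*\times A^*$.

Let $\theta\colon A^*\to\{0,1\}^*$ be an injective morphism. Rationality and
asymmetry are preserved by direct and inverse images under
$\theta\times\theta$. It is thus enough to prove our theorems over arbitrary
finite alphabets.

A finite subset $\Gamma$ of $A^*\times A^*$ can be taken as an alphabet. The
\emph{label} of $z\in\Gamma^*$ is the product $\bar z=(\rd(z),\wt(z))$ of its
letters in $A^*\times A^*$; we say again that $z$ reads $\rd(z)$ and writes
$\wt(z)$. If $K\subseteq\Gamma^*$ is regular, the relation
$\bar K=\{\bar z\mid z\in K\}$ is rational.

A \emph{form} is a morphism $\lambda\colon A^*\times A^*\to(\mathbb Z,+)$. We
write $Z(\lambda)$ for its set of zeros and put
$\lambda^{t}(u,v)=\lambda(v,u)$. Forms are applied to computations and to words
of $\Gamma^*$ through their labels. A \emph{weight} is a morphism
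$\omega\colon A^*\to(\mathbb N,+)$, and its \emph{discrepancy} is the form
\[
  \delta(u,v)=|v|-\omega(u).
\]

We use one standard fact on finite monoids: every finite monoid $M$ contains an
idempotent $e$ such that $eMe$ is a group with identity $e$. Any idempotent of
the minimal ideal will do.

\section{Finite covers and bounded lag}\label{s.lag}

Throughout this section, $\Gamma$ is a finite subset of $A^*\times A^*$.

\subsection{Following a word with bounded lag}

\begin{definition}
A transducer $\Tc$ \emph{follows} $z=\gamma_1\cdots\gamma_n\in\Gamma^*$
\emph{with lag at most $C$} if it has a successful computation
$\rho_1\cdots\rho_n\rho_{n+1}$ with label $\bar z$ such that, for every
$i\le n$, the factor $\rho_i$ reads $\rd(\gamma_i)$, and the lengths of the
words written by $\rho_1\cdots\rho_i$ and by $\gamma_1\cdots\gamma_i$ differ by
at most $C$. The set of these words $z$ is denoted by $L(\Tc,C)$.
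\end{definition}

\begin{property}\label{py.regular}
The language $L(\Tc,C)$ is regular.
\end{property}

\begin{proof}
The two words written so far are prefixes of $\wt(z)$, and it suffices to store
what is left of them after removing their longest common prefix. Take as states
the triples $(p,x,x')$, where $p$ is a state of $\Tc$ and $x,x'$ are words of
length at most $C$, one of them empty. The initial states are the
$(p,\eps,\eps)$ with $p$ initial. There is a transition labelled $\gamma$ from
$(p,x,x')$ to $(q,y,y')$ if $\Tc$ has a computation from $p$ to $q$ with label
$(\rd(\gamma),v)$ such that $xv=wy$ and $x'\wt(\gamma)=wy'$ for some word $w$.
The state $(p,x,x')$ is final if $\Tc$ has a computation from $p$ to a final
state with a label $(\eps,v)$ such that $xv=x'$. This automaton accepts
$L(\Tc,C)$.
\end{proof}

\begin{lemma}\label{l.bounded}
Let $\delta,\lambda_1,\dots,\lambda_r$ be forms, and let $\Tc$ realise a subset
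of $Z(\delta)\cup Z(\lambda_1)\cup\dots\cup Z(\lambda_r)$. There is a constant
which bounds $|\delta|$ on the prefixes of all the successful computations of
$\Tc$ on which no $\lambda_i$ vanishes.
\end{lemma}

\begin{proof}
Let $\rho=\rho_1\rho_2\rho_3$ be such a computation, where $\rho_2$ is a cycle.
The value of a form on $\rho_1\rho_2^k\rho_3$ is an affine function of $k$. For
each $\lambda_i$ this function is nonzero at $k=1$. If $\delta(\rho_2)\ne0$,
then none of the $r+1$ forms vanishes for large $k$, a contradiction.

Hence two prefixes of $\rho$ which end in the same state have the same image by
$\delta$. If $\Tc$ has $n$ states, $\delta$ takes at most $n$ values on the
prefixes of $\rho$. These values start from $0$ and move by steps of at most
$D$, the maximum of $|\delta|$ on the transitions. They are thus bounded by
$nD$.
\end{proof}

\subsection{Pairs which lie in a common part}

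\begin{proposition}\label{p.common}
Let $K\subseteq\Gamma^*$ and $\gamma\in\Gamma$, let $\delta$ be the discrepancy
of a weight, and let $R$ be a relation which contains $\bar K$. Assume that:
\begin{enumerate}
\item[(i)] $\delta$ is bounded on the set of prefixes of words of $K$;
\item[(ii)] $K$ is closed under replacing an occurrence of $\gamma$ by
  $\gamma\gamma$;
\item[(iii)] $R\subseteq Z(\delta)\cup Z(\lambda_1)\cup\dots\cup Z(\lambda_r)$
  for some forms $\lambda_i$ with $\lambda_i(\gamma)\ne0$.
\end{enumerate}
Let $R=P_1\cup\dots\cup P_m$, where the $P_j$ are rational. There are an integer
$N$ and a morphism $\varphi$ from $\Gamma^*$ to a finite monoid with the
following property. If $z,z'\in K$, if $\varphi(z)=\varphi(z')$, and if
$\gamma^N$ is a factor of $z$, then some $P_j$ contains both $\bar z$ and
$\bar z'$.
\end{proposition}

\begin{proof}
Let $\Tc_j$ realise $P_j$. Let $C$ be the sum of the bound in (i) and of the
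largest of the bounds given by Lemma~\ref{l.bounded} for the $\Tc_j$. Put
$L_j=L(\Tc_j,C)$. The label of every word of $L_j$ is in $P_j$.

Conversely, let $y\in K$ be such that $\bar y\in P_j$ and no $\lambda_i$
vanishes on $y$. We claim that $y\in L_j$. Take a successful computation of
$\Tc_j$ with label $\bar y$, and cut it according to the words read by the
letters of $y$. Corresponding prefixes $\rho$ of the computation and $y_1$ of
$y$ read the same word. The lengths of the words they write therefore differ by
$|\delta(\rho)-\delta(y_1)|\le C$, which proves the claim.

By Property~\ref{py.regular}, there is a morphism $\varphi$ to a finite monoid
which recognises all the $L_j$. Choose $N\ge1$ such that $\varphi(\gamma^N)$ is
idempotent. Let $z=z_1\gamma^Nz_2$ and $z'$ be as in the statement. For
$k\ge1$, the word $y=z_1\gamma^{kN}z_2$ is in $K$ by (ii), and
$\varphi(y)=\varphi(z)$. For large $k$, no $\lambda_i$ vanishes on $y$, since
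$\lambda_i(\gamma)\neq0$. As $\bar y$ is in some $P_j$, the claim gives
$y\in L_j$. Hence $z$ and $z'$ are in $L_j$, and their labels are in $P_j$.
\end{proof}

\section{A $4$-valued graph without rational orientation}\label{s.four}

\subsection{Two injective functions}

Over the alphabet $\{a,b,c,d\}$, consider the following regular sets of words
of pairs:
\begin{align*}
K_F&=\{(a,a),(b,b)\}^*\;(c,cc)^+\;\{(a,a),(d,d)\}^*,\\
K_G&=(\eps,b)\,\{(a,a),(b,ba)\}^*\,(b,c)\,(a,c)^*\,(c,a)^*\,(c,d)\,
      \{(a,a),(ad,d)\}^*\,(d,\eps).
\end{align*}
The relation $F=\bar K_F$ doubles a nonempty block of $c$'s. It is an injective
function which strictly increases the length.

Let $g$ and $h$ be the injective morphisms, on $\{a,b\}^*$ and $\{a,d\}^*$
respectively, which fix $a$ and satisfy $g(b)=ba$ and $h(d)=ad$. The relation
$G=\bar K_G$ consists of the pairs
\[
  \bigl(\,x\,b\,a^i\,c^{j+1}\,h(y)\,d\,,\;\; b\,g(x)\,c^{i+1}\,a^j\,d\,y\,\bigr),
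  \qquad x\in\{a,b\}^*,\ y\in\{a,d\}^*,\ i,j\ge0.
\]
Either component determines $x$, $y$, $i$ and $j$. Thus $G$ is an injective
function too.

Let $\omega_F$ give weight $2$ to $c$ and $1$ to the other letters. Let
$\omega_G$ give weight $2$ to $b$, $0$ to $d$, and $1$ to $a$ and $c$. Denote
their discrepancies by $\delta_F$ and $\delta_G$. The form $\delta_F$ vanishes
on every letter used in $K_F$. The form $\delta_G$ vanishes on every letter
used in $K_G$, except that $\delta_G(\eps,b)=1$ and $\delta_G(b,c)=-1$. Hence
$\delta_G$ vanishes on $K_G$ and is bounded on its prefixes.

The two functions meet on words built from
\[
  U_p=(b)(ba)\cdots(ba^{p-1}),\qquad D_q=(a^{q-1}d)\cdots(ad)(d),
  \qquad U_0=D_0=\eps .
\]
For $p,i,q\ge1$, let $\alpha(p,i,q)$ be the word of $K_F$ with label
\[
  (U_p\,c^i\,D_q,\ U_p\,c^{2i}\,D_q).
\]
Let $\beta(p,q)$ be the word of $K_G$ given by $x=U_{p-1}$, $y=D_{q-1}$,
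$i=p-1$ and $j=q-1$. Since $b\,g(U_{p-1})=U_p$ and $h(D_{q-1})\,d=D_q$, its
label is
\[
  (U_p\,c^q\,D_q,\ U_p\,c^p\,D_q).
\]
For $n\ge1$ we put
\[
  \alpha_1=\alpha(2n,n,n),\quad \beta_1=\beta(2n,n),\quad
  \alpha_2=\alpha(n,n,2n),\quad \beta_2=\beta(n,2n).
\]
Then $\alpha_1$ and $\beta_1$ have \emph{the same} label $(u_1,v_1)$, whereas
$\alpha_2$ and $\beta_2$ have \emph{opposite} labels $(u_2,v_2)$ and
$(v_2,u_2)$.

\begin{property}\label{py.periodic}
Let $\varphi$ be a morphism from words of pairs to a finite monoid. If $n=k!$
and $k$ is large enough, then $\varphi(\alpha_1)=\varphi(\alpha_2)$ and
$\varphi(\beta_1)=\varphi(\beta_2)$.
\end{property}

\begin{proof}
Let $\psi$ be a morphism from $\{a,b,d\}^*$ to a finite monoid. The triple
$(\psi(a^p),\psi(U_p),\psi(D_p))$ determines the triple for $p+1$, so it is an
ultimately periodic function of $p$. The words $\alpha(p,i,q)$ and $\beta(p,q)$
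are products of fixed letters, of $(c,cc)^i$, and of images of $U_p$,
$U_{p-1}$, $a^{p-1}$, $D_q$, $D_{q-1}$, $a^{q-1}$ by fixed morphisms. It
suffices that $n-1$ exceed the finitely many thresholds involved and that $n$ be
a multiple of the periods.
\end{proof}

\subsection{The graph}

Take a disjoint copy $\{a',b',c',d'\}$ of the alphabet, and denote by a prime
the copy of any of the objects above. The forms $\delta_F$ and $\delta_G$ are
extended to the whole alphabet by ignoring the primed letters, and
symmetrically for $\delta_F'$ and $\delta_G'$.

\begin{proof}[Proof of Theorem~\ref{t.four}]
Let
\[
  S_1=F\,G',\qquad S_2=G\,F',\qquad R=S_1\cup S_1^{-1}\cup S_2\cup S_2^{-1}.
\]
Both $S_1$ and $S_2$ are injective functions. The first increases the number of
unprimed letters and the second the number of primed letters. Hence $R$ is a
$4$-valued rational graph. Suppose that it has a rational orientation $P$.

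We apply Proposition~\ref{p.common} to $R=P\cup P^{-1}$, with $K=K_FK_G'$,
$\gamma=(c,cc)$ and $\delta=\delta_F+\delta_G'$, which is the discrepancy of a
weight. Conditions (i) and (ii) are clear. For (iii), the form $\delta$
vanishes on $S_1$. The forms $\delta_F^t$, $\delta_G$ and $\delta_G^t$ vanish on
$S_1^{-1}$, $S_2$ and $S_2^{-1}$ respectively, and their values on $\gamma$ are
$-3$, $1$ and $-1$. In the same way the proposition applies with $K=K_GK_F'$,
$\gamma=(c',c'c')$ and $\delta=\delta_G+\delta_F'$, using the primed forms in
(iii).

Choose $n$ larger than the two integers $N$ so obtained, and such that
Property~\ref{py.periodic} holds for the two morphisms on both copies of the
alphabet. The first application, to the words $\alpha_1\beta_1'$ and
$\alpha_2\beta_2'$, gives
\[
  (u_1u_1',\,v_1v_1')\in P\iff(u_2v_2',\,v_2u_2')\in P,
\]
because $P$ and $P^{-1}$ are disjoint. The second, to $\beta_1\alpha_1'$ and
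$\beta_2\alpha_2'$, gives
\[
  (u_1u_1',\,v_1v_1')\in P\iff(v_2u_2',\,u_2v_2')\in P.
\]
The pairs on the right are the two directions of one edge of $R$, and exactly
one of them is in $P$. This is a contradiction.
\end{proof}

\section{A graph without finite asymmetric cover}\label{s.finite}

\subsection{The construction}

We now change the alphabet. Let $X=\{0,1,\#,\hat0,\hat1,\hat\#\}$. The letters
$0,\hat0$ are the \emph{bits} of value $0$, the letters $1,\hat1$ are the bits
of value $1$, and $\#,\hat\#$ are the \emph{markers}. The numbers of bits and
of markers of a word $x$ are denoted by $b(x)$ and $m(x)$.

Let $A=X\cup\{s,t,\square,\dashv\}$. The weight $\omega$ is $2$ on $s$ and on
the letters with a hat, $0$ on $t$, and $1$ on the other letters. Let $\delta$
be its discrepancy, and let
\[
  \Gamma=\{(x,y)\mid x\in A,\ y\in A^*,\ |y|=\omega(x)\}.
\]
For words $x,y$ with $|y|=\omega(x)$, there is exactly one word of $\Gamma^*$
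with label $(x,y)$. We denote it by $\pr xy$.

\begin{definition}
We define the following regular subsets of $\Gamma^*$.
\begin{itemize}
\item $\Start$ consists of the words which read a word of $s^+$ and write a
  word $s^jq$, where $j\ge0$, $q\in X^*$ and $b(q)=1$.
\item $\Plain$ consists of the letters $(x,y)$ with $x\in X$, $y\in X^*$ and
  $b(y)\le b(x)$.
\item $\Sweep$ consists of the words in which every letter either reads a bit
  and writes only bits, or reads a marker and writes only markers, subject to
  two conditions. First, all the bits read have the same value, and all the
  bits written have the other value. Second, at least one $\hat\#$ is read.
\item $\Halve$ consists of the words $\pr{x{\dashv}}{y{\dashv}}$, where
  $x\in\{0,\#,\square\}^*$ contains a $\#$, and $y$ is obtained from $x$ by
  replacing with $\square$ the first $\#$ and the first, third, fifth, \dots\
  occurrences of $0$.
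\item $\Test$ consists of the words $\pr{x{\dashv}}{t^{|x|+1}}$, where
  $x\in\{0,\square\}^*$ and $b(x)\ge2$.
\end{itemize}
Finally, we put
\begin{gather*}
  \Mid=(\Plain\cup\Sweep)^*,\qquad
  \Fin=(0,\dashv)\;\Halve^*\;\Test\;(t,\eps)^*,\\
  K=\Start\;\Mid\;\Fin,\qquad S=\bar K .
\end{gather*}
\end{definition}

\begin{proposition}\label{p.irreflexive}
The rational relation $S$ is irreflexive.
\end{proposition}

\begin{proof}
Suppose that $z\in K$ has label $(u,u)$. Let $z_1$ be a prefix of $z$ which
does not contain $(t,\eps)$. Both $\rd(z_1)$ and $\wt(z_1)$ are prefixes of $u$,
and the second is at least as long as the first. Thus $\wt(z_1)=\rd(z_1)\,q$ for
a word $q$, the \emph{queue} after $z_1$. If $q'$ is the queue after a longer
prefix $z_1z_2$, then
\begin{equation}\label{e.queue}
  q\,\wt(z_2)=\rd(z_2)\,q'.
\end{equation}
The \emph{potential} of $q$ is $b(q)\,2^{-m(q)}$. We follow it along a
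factorisation of $z$ given by the definition of $K$.

The factor in $\Start$ reads some $s^k$ and writes some $s^jq$. The next letter
read is in $X$, and so is the first letter of $q$. Hence $j=k$, and the queue is
$q$. Its potential is at most $1$. During the factor in $\Mid$ the queue stays
in $X^*$.

A letter of $\Plain$ does not increase the number of bits of the queue. It does
not decrease the number of markers either, for if it reads a marker it writes
at least one. So it does not increase the potential.

Let $z_2\in\Sweep$ read $n$ bits. It writes no bit of their value, so
\eqref{e.queue} gives $n\le b(q)$. It writes at most $2n$ bits, whence
$b(q')\le b(q)+n\le2b(q)$. As it reads a $\hat\#$, we have $m(q')\ge m(q)+1$.
Again the potential does not increase.

The letter $(0,\dashv)$ does not increase the potential, and leaves a queue in
which $\dashv$ occurs exactly once, at the end. By \eqref{e.queue}, a word of
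$\Halve$ or $\Test$ applied to such a queue reads exactly this queue, and
replaces it by the word it writes. A word of $\Halve$ preserves this shape. It
changes $b$ into $\lfloor b/2\rfloor$ and $m$ into $m-1$, so it does not
increase the potential.

The factor in $\Test$ thus reads a word of potential at most $1$. But this word
has no marker and at least two bits, a contradiction.
\end{proof}

\subsection{Twin paths}

In the proof above, a sweep could not read the bits it had just written, so it
could at most double their number. This restriction disappears when each of two
words reads what the other one writes.

\begin{definition}
Let $q,q'\in X^*$. A \emph{twin path} from $q$ to $q'$ is a pair $(y,y')$ of
words of $\Mid$ such that
\[
  q\,\wt(y)=\rd(y')\,q'\qquad\text{and}\qquad q\,\wt(y')=\rd(y)\,q'.
\]
If $y=y'$, we call $y$ a \emph{single path}.
\end{definition}

The componentwise product of twin paths from $q$ to $q'$ and from $q'$ to $q''$
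is a twin path from $q$ to $q''$. We build paths from two sequences of words
$x_0,\dots,x_n$ and $x_0',\dots,x_n'$, with $x_0=x_0'=q$ and $x_n=x_n'=q'$, by
putting
\begin{equation}\label{e.rows}
  y=\pr{x_0}{x_1'}\cdots\pr{x_{n-1}}{x_n'},\qquad
  y'=\pr{x_0'}{x_1}\cdots\pr{x_{n-1}'}{x_n}.
\end{equation}
Whenever these words are defined, they satisfy the two equations, and only
their membership in $\Mid$ has to be checked. For a single path one sequence is
enough.

For integers $b,m\ge1$, we write $[b,m]$ for the word $0^b\#^m$.

\begin{property}\label{py.moves}
Let $b,m\ge1$.
\begin{enumerate}
\item[(a)] There is a single path from $[b,m]$ to $[1,m+b-1]$.
\item[(b)] There is a single path from $[b,m]$ to $[2b,m+1]$.
\item[(c)] For every $r\ge1$, there is a twin path from $[b,m]$ to
  $[2^rb,m+1]$.
\item[(d)] Let $w\in\Mid$, $\ell=|w|$ and $\kappa=\omega(\wt(w))$. If $b>\ell$,
  there is a single path from $[b,m]$ to $[b-\ell,m+\kappa]$ which belongs to
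  $\Mid\;w\;\Mid$.
\end{enumerate}
\end{property}

\begin{proof}
(a) The word $\pr{[b,m]}{[1,m+b-1]}$ is in $\Plain^*$.

(b) Use the sequence $[b,m]$, $\ \hat1^{\,b}\#^{m-1}\hat\#$, $\ [2b,m+1]$. The
first factor in \eqref{e.rows} is in $\Plain^*$ and the second is in $\Sweep$.

(c) Put $\mu_i=\#^m$ for $1\le i<r$, and $\mu_r=\#^{m-1}\hat\#$. Take
\begin{align*}
  x_0&=[b,m], & x_0'&=[b,m],\\
  x_i&=\hat0^{\,2^{i-1}b}\,\mu_i, & x_i'&=\hat1^{\,2^{i-1}b}\,\mu_i
     \qquad(1\le i\le r),\\
  x_{r+1}&=0^{2^rb}\,\#^{m+1}, & x_{r+1}'&=1^{2^rb}\,\#^{m+1},\\
  x_{r+2}&=[2^rb,m+1], & x_{r+2}'&=[2^rb,m+1].
\end{align*}
In both $y$ and $y'$, the first and last factors are in $\Plain^*$. In $y$, the
product of the $r$ other factors reads bits of value $0$ only, writes bits of
value $1$ only, and reads one $\hat\#$. It is \emph{one} word of $\Sweep$. The
same holds in $y'$ with the values exchanged.

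(d) Use the sequence
\[
  [b,m],\qquad 0^{b-\ell}\,\rd(w)\,\#^m,\qquad 0^{b-\ell}\,\wt(w)\,\#^m,\qquad
  [b-\ell,m+\kappa].
\]
The first factor is in $\Plain^*$, since a letter of $\Plain$ which reads $0$
may write any letter of $X$. The second is $(0,0)^{b-\ell}\,w\,(\#,\#)^m$. The
third replaces each letter $x$ of $\wt(w)$ by $\#^{\omega(x)}$, and is in
$\Plain^*$.
\end{proof}

Say that $[b,m]$ is \emph{rich} if $b>2^{m+1}$. Item (c) leads to rich words.
Item (d) lets us insert any word of $\Mid$ in both components of a twin path,
and we use it to hide their differences from a finite monoid.

\begin{lemma}\label{l.hide}
Let $\varphi$ be a morphism from $\Gamma^*$ to a finite monoid, and let
$m_1\ge1$. For some $m\ge m_1$, there is a twin path $(y,y')$ from $[1,m]$ to a
rich word such that $\varphi(y)=\varphi(y')$.
\end{lemma}

\begin{proof}
The set $M=\varphi(\Mid)$ is a finite monoid. Let $e$ be an idempotent of $M$
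such that $H=eMe$ is a group, and choose $w\in\Mid$ with $\varphi(w)=e$. Let
$\ell$ and $\kappa$ be as in Property~\ref{py.moves}(d).

We define integers $m_1\le m_2\le\cdots$ by induction. From $[1,m_i]$, apply
(b) until there are more than $\ell$ bits, and then apply (d). Let $[b,m]$ be
the word reached. Apply (c) and then (d) again, with $r$ so large that
$2^rb-\ell>2^{m+\kappa+2}$. The result $q_i=[2^rb-\ell,m+1+\kappa]$ is rich. We
have built a twin path from $[1,m_i]$ to $q_i$ of the form
\[
  (\,p_i\,w\,y_i\,w\,f_i\,,\;\;p_i\,w\,y_i'\,w\,f_i\,),\qquad
  p_i,\,y_i,\,y_i',\,f_i\in\Mid .
\]
By (a), a single path $a_i$ leads from $q_i$ to some $[1,m_{i+1}]$, with
$m_{i+1}\ge m_i$.

Consider the following elements of the finite group $H\times H$:
\begin{align*}
  g_i&=\bigl(\varphi(w\,y_i\,w),\ \varphi(w\,y_i'\,w)\bigr),\\
  h_i&=\bigl(\varphi(w\,f_i\,a_i\,p_{i+1}\,w),\
             \varphi(w\,f_i\,a_i\,p_{i+1}\,w)\bigr).
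\end{align*}
Two of the products $g_1h_1\cdots g_nh_n$ are equal. Hence there are $i\le j$
such that $g_ih_i\cdots g_jh_j$ is the identity, that is,
\[
  g_i\,h_i\cdots h_{j-1}\,g_j=h_j^{-1}.
\]
The two components of $h_j^{-1}$ are equal; call them $\eta$.

Let $(y,y')$ be the product of the paths built above, from $[1,m_i]$ up to
$q_j$. Since $\varphi(w)$ is idempotent, doubling occurrences of $w$ in $y$ and
$y'$ does not change their images. Therefore
$\varphi(y)=\varphi(p_i)\,\eta\,\varphi(f_j)=\varphi(y')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.finite}]
By Proposition~\ref{p.irreflexive}, $R=S\cup S^{-1}$ is a rational graph.
Suppose that it is a finite union of rational relations $P_j$. We show that one
of them is not asymmetric.

Proposition~\ref{p.common} applies with $\gamma=(s,ss)$. Indeed, $\delta$
vanishes on $\Gamma^*$; the letter $\gamma$ occurs only in the factor in
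$\Start$, where it can be repeated; and $R\subseteq Z(\delta)\cup Z(\delta^t)$
with $\delta^t(\gamma)=-3$. Let $N$ and $\varphi$ be given by the proposition.
By Lemma~\ref{l.hide}, there is a twin path $(y,y')$ from some $q=[1,m]$, with
$m\ge2N$, to a rich word $q'=[b,n]$, such that $\varphi(y)=\varphi(y')$.

The word $p=\pr{s^{m+1}}{s^{m+1}q}$ is in $\Start$, begins with $\gamma^N$, and
satisfies $\wt(p)=\rd(p)\,q$.

There is also a word $f\in\Fin$ such that $q'\,\wt(f)=\rd(f)$. To see this,
follow the queue as in \eqref{e.queue}. The letter $(0,\dashv)$ turns $q'$ into
$0^{b-1}\#^n{\dashv}$. Then $n$ words of $\Halve$ remove all the markers and
leave $\lfloor(b-1)/2^n\rfloor\ge2$ bits. A word of $\Test$ turns the queue into
$t^{b+n}$, and $(t,\eps)^{b+n}$ empties it.

The words $z=p\,y\,f$ and $z'=p\,y'f$ are in $K$ and have the same image by
$\varphi$. Moreover,
\[
  \wt(z)=\rd(p)\,q\,\wt(y)\,\wt(f)=\rd(p)\,\rd(y')\,q'\,\wt(f)=\rd(z'),
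\]
and likewise $\wt(z')=\rd(z)$. Their labels are thus of the form $(u,v)$ and
$(v,u)$. By Proposition~\ref{p.common}, some $P_j$ contains both.
\end{proof}

\subsection{The undecidability theorem}

We combine $S$ with the usual encoding of the computations of a Turing machine.
One reduction proves both statements.

\begin{proof}[Proof of Theorem~\ref{t.undec}]
Take a deterministic Turing machine. Write its configurations in the standard
way over an alphabet disjoint from $A$, and let $\diamond$ be a new letter. The
successor function $\sigma$ on configurations is rational, and the set of
halting configurations is regular. Let $\iota$ be the initial configuration on
the empty input. The relation $T$ formed by the pairs
\[
  \bigl(\,c_0\diamond c_1\diamond\cdots\diamond c_n\diamond{}\,,\;\;
  \iota\diamond\sigma(c_0)\diamond\cdots\diamond\sigma(c_{n-1})\diamond{}\,\bigr),
  \qquad n\ge0,\ c_n\text{ halting},
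\]
is effectively rational.

Suppose that $(x,x')$ and $(x',x)$ are both in $T$. The configurations $c_i$ of
$x$ and $c_i'$ of $x'$ satisfy $c_0=c_0'=\iota$, $c_{i+1}'=\sigma(c_i)$ and
$c_{i+1}=\sigma(c_i')$. Hence $x=x'$, and this word is a halting computation of
the machine. Conversely, a halting computation $x$ satisfies $(x,x)\in T$.

Let $P=S\,T$ and $R=P\cup P^{-1}$. The alphabets of $S$ and $T$ are disjoint and
$S$ is irreflexive, so $R$ is a rational graph. A transducer for it can be
computed from the machine.

If the machine does not halt, then $T$ is asymmetric, and so is $P$. In this
case $P$ is a rational orientation of $R$.

If the machine halts, let $x$ be its computation. For $Q\subseteq R$, put
\[
  Q_x=\{(u,v)\in A^*\times A^*\mid(ux,vx)\in Q\}.
\]
This operation preserves unions, rationality and asymmetry, and
$R_x=S\cup S^{-1}$. By the proof of Theorem~\ref{t.finite}, $R$ is not a finite
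union of asymmetric rational relations, and in particular it has no rational
orientation.

An algorithm for either problem would thus decide the halting problem.
\end{proof}

\end{document}
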